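\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\begin{center}
{\LARGE An Elementary Construction of Malliavin Differentiable Solutions to
L\'{e}vy Noise Driven SDEs with H\"{o}lder Drift}

\bigskip

Claude. Autonomous unpublished manuscript

\bigskip

{\Large Abstract}
\end{center}

We give a short proof of the theorem of Haadem and Proske that an SDE with
bounded $\beta$-H\"{o}lder drift and truncated $\alpha$-stable noise,
$1<\alpha<2$, has a unique strong solution and that this solution is Malliavin
differentiable. The proof rests on a first order gradient estimate, the
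variation of constants formula for ordinary differential equations, and
Pythagoras' theorem. It needs no Schauder estimate, It\^{o} formula, sewing
lemma or compactness argument. It works on every bounded time interval and for
all $\beta>1-\alpha/2$, which includes the original range $\beta>2-\alpha$.

\section{Introduction}

Let $L$ be a $d$-dimensional L\'{e}vy process and let
$b:[0,T]\times\R^d\to\R^d$ be a Borel function. Writing $b_t=b(t,\cdot)$, we
study the stochastic differential equation (SDE)
\begin{equation}
X_t=x+\int_0^t b_r(X_r)\,dr+L_t,\qquad 0\le t\le T,\quad x\in\R^d.
\label{SDE}
\end{equation}
A c\`{a}dl\`{a}g solution is called strong if it is adapted to the completed
filtration of $L$. For a bounded Lipschitz drift, (\ref{SDE}) can be solved
path by path as an ordinary differential equation. For a drift that is only
$\beta$-H\"{o}lder in space, the equation without noise may have many
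solutions, so uniqueness has to come from $L$.

When $L$ is a Wiener process, Zvonkin \cite{Zv} and Veretennikov \cite{Ve}
proved strong existence and uniqueness for all bounded measurable drifts by
means of parabolic equations. Meyer-Brandis and Proske \cite{MP} later
constructed strong solutions with Malliavin calculus.

For symmetric $\alpha$-stable noise, uniqueness can fail if $\alpha+\beta<1$
\cite{TTW}. Priola \cite{Pr12} proved that it holds if $\alpha\ge1$ and
$\beta>1-\alpha/2$. Haadem and Proske \cite{HP} took $L$ to be a truncated
$\alpha$-stable process with $\alpha\in(1,2)$ and $d\ge2$. Their main theorem
states that if $b$ is time independent, bounded and $\beta$-H\"{o}lder with
$\alpha+\beta>2$, then for small $T$ there is a unique strong solution, and each
$X_t$ is Malliavin differentiable. Their proof combines second derivative
bounds for a Kolmogorov equation with a compactness criterion on Poisson space.

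Two other routes are now available. The first uses Schauder estimates for a
nonlocal equation and It\^{o}'s formula to transform the drift away. In this way
Priola \cite{Pr15} obtained well-posedness for truncated stable noise and
$\beta>1-\alpha/2$, Chen, Zhang and Zhao \cite{CZZ} treated time dependent drifts
and all $\alpha\in(0,2)$, and Zhao \cite{Zh} proved Malliavin differentiability
for $\beta>1-\alpha/2$. The second route, due to Butkovsky, Dareiotis and
Gerencs\'{e}r \cite{BDG}, derives well-posedness from an extension of L\^{e}'s
stochastic sewing lemma \cite{Le}; see \cite{Bu} for an exposition. Both routes
estimate a second order difference, either of the transformation or of the
drift smoothed by the semigroup of $L$.

The contribution of this paper is a proof that uses first order estimates only.
We mollify the drift and consider the resulting flow $\phi_{s,t}$. Let
\begin{equation}
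\theta:=1-\frac{1-\beta}{\alpha}.\label{theta}
\end{equation}
The argument has three steps, with constants that do not depend on the
mollification.
\begin{enumerate}
\item Variation of constants, applied to the drifts $b$ and $0$, shows that the
mean displacement $E[\phi_{s,t}(x)]-x$ has Lipschitz constant
$O((t-s)^\theta)$.
\item If $\theta>1/2$, that is if $\beta>1-\alpha/2$, then halving a time
interval and using orthogonality turns this bound on the mean into a Lipschitz
bound for $\phi_{s,t}$ in $L^2(\Omega)$.
\item Variation of constants, applied to two different drifts, now gives a
Lipschitz dependence of the solution on the drift. This yields existence and
uniqueness together.
\end{enumerate}
Malliavin differentiability requires no further estimate, because the Malliavin
derivative is a spatial increment of the flow. Apart from textbook facts on
ordinary differential equations and L\'{e}vy processes, the only result we quote
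is the description of this derivative as a difference operator.

The ingredients have the following sources. The variation of constants formula
is that of Alekseev and Gr\"{o}bner (see \cite{HHJM}). Following a flow along a
competing solution in order to prove uniqueness is an idea used by Shaposhnikov
\cite{Sh} and, for jump noise, by Priola \cite{Pr18}. Our proof of the gradient
estimate specializes the method of Schilling, Sztonyk and Wang \cite{SSW}.
Step 1 is the usual Duhamel argument for gradient perturbations (compare
\cite{BJ}). The map $x\mapsto E[\phi_{s,t}(x)]$ is in fact Zvonkin's map,
although we do not change variables with it and need no modulus of continuity
for its gradient. The halving in Step 2 is a continuous time form of the dyadic
induction of Peligrad and Utev \cite{PU} for stationary sequences; the same
orthogonality underlies \cite{Le}. The passage to the limit in a uniform bound
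on Malliavin derivatives is as in \cite{HP}.

Section 2 fixes the notation. Section 3 contains the variation of constants
formula and Step 1. Steps 2 and 3 are carried out in Section 4, which ends with
the main result (Theorem \ref{Main}).

\section{Framework}

Throughout, $d\ge1$, $T>0$, $\alpha\in(1,2)$ and $\beta\in(1-\alpha/2,1)$ are
fixed. The exponent in (\ref{theta}) then satisfies $1/2<\theta<1$.

\subsection{H\"{o}lder Spaces}

For $f:\R^d\to\R^d$ and $0\le\gamma\le1$ put
\[
[f]_\gamma:=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\gamma}.
\]
Thus $[f]_1$ is the Lipschitz constant of $f$, and $[f]_0\le2\|f\|_\infty$.
Matrices carry the operator norm. A \emph{drift} is a bounded Borel function
$b:[0,T]\times\R^d\to\R^d$, and we set
\[
\|b\|_{C_b^\beta}:=\|b\|_\infty+\sup_{0\le t\le T}[b_t]_\beta .
\]
We call a drift \emph{smooth} if it is $C^2$ in space and its first and second
spatial derivatives are bounded on $[0,T]\times\R^d$.

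\subsection{L\'{e}vy Processes}

From now on $L$ is the truncated $\alpha$-stable process on a complete
probability space $(\Omega,\F,P)$. This is the c\`{a}dl\`{a}g L\'{e}vy process
with $E[e^{i\xi\cdot L_t}]=e^{-t\Psi(\xi)}$, where
\[
\Psi(\xi)=\int(1-\cos(\xi\cdot z))\,\nu(dz),\qquad
\nu(dz)=\mathbf{1}_{\{0<|z|\le1\}}\frac{dz}{|z|^{d+\alpha}} .
\]
It is centered and square integrable, since $\nu$ is symmetric and
$\int|z|^2\nu(dz)<\infty$. We write $P_tf(x)=E[f(x+L_t)]$, and $\|\cdot\|_2$ is
the norm of $L^2(\Omega)$.

Let $(\F_t)$ be any filtration to which $L$ is adapted and for which $L_t-L_s$
is independent of $\F_s$ whenever $s\le t$. It may be larger than the filtration
of $L$. A \emph{solution} is a c\`{a}dl\`{a}g $(\F_t)$-adapted process that
satisfies (\ref{SDE}) almost surely.

The jump measure $N$ of $L$ on $(0,T]\times\R^d$ is a Poisson random measure with
intensity $ds\,\nu(dz)$. By the L\'{e}vy--It\^{o} decomposition
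\cite[Theorem 19.2]{Sa} and the symmetry of $\nu$, almost surely
\begin{equation}
L_t=\lim_{k\to\infty}\int_{(0,t]\times\{|z|>1/k\}}z\,N(ds,dz)
\quad\text{uniformly in }t\le T.\label{LI}
\end{equation}
This expresses $L$ as a measurable function of $N$. It also shows that replacing
$N$ by $N+\delta_{(s,z)}$ replaces $L$ by $L+z\mathbf{1}_{[s,T]}$.

\subsection{The Malliavin Derivative}

A square integrable functional $F=f(N)$ has a chaos expansion
$F=\sum_{k\ge0}I_k(f_k)$, with symmetric kernels
$f_k\in L^2((ds\,\nu(dz))^{\otimes k})$ and $\|F\|_2^2=\sum_k k!\|f_k\|^2$. It is
\emph{Malliavin differentiable}, written $F\in\mathbb{D}^{1,2}$, if
\[
\mathcal{E}(F):=\sum_{k\ge1}k\,k!\,\|f_k\|^2<\infty .
\]
Its derivative is then $D_{s,z}F=\sum_k kI_{k-1}(f_k((s,z),\cdot))$, and
$\mathcal{E}(F)=\int_0^T\!\int\|D_{s,z}F\|_2^2\,\nu(dz)\,ds$. Vectors are treated
componentwise. This is the definition of \cite{HP}, written without a basis.
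Convergence in $L^2(\Omega)$ implies convergence of each kernel, so Fatou's lemma
gives
\begin{equation}
\mathcal{E}(F)\le\liminf_{n\to\infty}\mathcal{E}(F^n)
\quad\text{if }F^n\to F\text{ in }L^2(\Omega).\label{lsc}
\end{equation}

We use the following standard fact, valid for every Poisson random measure; see
\cite[Theorem 5.1 of the arXiv version]{La}.

\begin{theorem}\label{Diff}
Let $F=f(N)\in L^2(\Omega)$. Then $F\in\mathbb{D}^{1,2}$ if and only if
$f(N+\delta_{(s,z)})-f(N)$ is square integrable with respect to
$P\otimes ds\otimes\nu$. In that case this difference equals $D_{s,z}F$ almost
everywhere.
\end{theorem}

\section{Preliminary Results}

In this section $b$ is a smooth drift with $\|b\|_{C_b^\beta}\le B$. For
$0\le s\le t\le T$ and $x\in\R^d$, let $\phi_{s,t}(x)$ be the solution of
\[
\phi_{s,t}(x)=x+\int_s^t b_r(\phi_{s,r}(x))\,dr+L_t-L_s .
\]
For each $\omega$ this is the ordinary differential equation
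$\dot y_t=b_t(y_t+L_t)$ for $y_t=\phi_{s,t}(x)-L_t$. Hence the solution exists, is
unique and is $C^1$ in $x$, and
\begin{equation}
\phi_{s,t}=\phi_{r,t}\circ\phi_{s,r}\quad(s\le r\le t),\qquad
|\nabla\phi_{s,t}|\le e^{T\|\nabla b\|_\infty}.\label{flow}
\end{equation}
The last bound will only be used qualitatively. Picard iteration shows that
$\phi$ is jointly measurable and that $\phi_{s,t}$ is a function of the
increments of $L$ on $[s,t]$. In particular, the random map $\phi_{s,t}$ is
$\F_t$-measurable and independent of $\F_s$.

\subsection{Variation of Constants}

The following identity holds path by path.

\begin{lemma}[Alekseev--Gr\"{o}bner formula]\label{AG}
Let $a$ be any drift, and let $Y$ be a c\`{a}dl\`{a}g path with
$Y_r=x+\int_s^r a_u(Y_u)\,du+L_r-L_s$ for $s\le r\le t$. Then
\[
\phi_{s,t}(x)-Y_t=\int_s^t\nabla\phi_{r,t}(Y_r)\,(b_r-a_r)(Y_r)\,dr .
\]
\end{lemma}

\begin{proof}
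Put $g(r)=\phi_{r,t}(Y_r)$, so that the left side is $g(s)-g(t)$. For
$s\le q\le r\le t$ let $\Delta_{q,r}=\phi_{q,r}(Y_q)-Y_r$. By (\ref{flow}),
\begin{equation}
g(q)-g(r)=\phi_{r,t}(Y_r+\Delta_{q,r})-\phi_{r,t}(Y_r).\label{g}
\end{equation}
The noise cancels in $\Delta_{q,r}$, and
\[
\Delta_{q,r}=\int_q^r\bigl(b_u(Y_u+\Delta_{q,u})-a_u(Y_u)\bigr)\,du .
\]
Hence $|\Delta_{q,r}|\le(\|a\|_\infty+\|b\|_\infty)(r-q)$, so $g$ is Lipschitz by
(\ref{flow}) and (\ref{g}). Since $b$ is Lipschitz in space, it also follows that
\[
\Delta_{q,r}=\int_q^r(b_u-a_u)(Y_u)\,du+O((r-q)^2).
\]
Divide (\ref{g}) by $r-q$ and let $q\uparrow r$. By Lebesgue's differentiation
theorem, $-g'(r)=\nabla\phi_{r,t}(Y_r)(b_r-a_r)(Y_r)$ for almost every $r$.
Integrating over $[s,t]$ gives the formula.
\end{proof}

\subsection{Regularity of the Mean}

All the smoothing we need from the noise is in the next lemma.

\begin{lemma}\label{Grad}
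There is $c=c(d,\alpha)$ such that, for $0<t\le1$, $\gamma\in\{0,\beta\}$ and every
bounded Borel function $f:\R^d\to\R^d$,
\[
[P_tf]_1\le c\,t^{(\gamma-1)/\alpha}[f]_\gamma .
\]
\end{lemma}

\begin{proof}
For $0<\varepsilon\le1$, a change of variables gives
\begin{equation}
\Psi(\varepsilon\xi)=\varepsilon^\alpha\int_{|z|\le\varepsilon}
(1-\cos(\xi\cdot z))\,\nu(dz).\label{scale}
\end{equation}
Taking $\varepsilon=1/|\xi|$ shows that $\Psi(\xi)\ge\kappa|\xi|^\alpha$ for
$|\xi|\ge1$, where $\kappa>0$ is the value of $\Psi$ on the unit sphere. Moreover,
$\Psi$ is infinitely differentiable, and its partial derivatives of order at
least two are bounded by $\int|z|^2\nu(dz)$. So $e^{-\Psi}$ is a Schwartz
function, and therefore $L_1$ has a Schwartz density $p$.

Now take $\varepsilon=t^{1/\alpha}$. By (\ref{scale}), $L_t$ has the law of
$\varepsilon L_1+R$, where $R$ is an independent compound Poisson variable that
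collects the jumps larger than $\varepsilon$. Thus $P_tf(x)=E[G(x+R)]$, where
\[
G(x)=\varepsilon^{-d}\int f(w)\,p\Bigl(\frac{w-x}{\varepsilon}\Bigr)dw .
\]
Since $\int\nabla p=0$,
\[
\nabla G(x)=-\frac1\varepsilon\int\bigl(f(x+\varepsilon y)-f(x)\bigr)
\otimes\nabla p(y)\,dy .
\]
Hence $[P_tf]_1\le[G]_1\le\varepsilon^{\gamma-1}[f]_\gamma
\int(1+|y|)|\nabla p(y)|\,dy$.
\end{proof}

\medskip

We apply this to the mean displacement
\[
m_{s,t}(x):=E[\phi_{s,t}(x)]-x .
\]

\begin{lemma}\label{Mean}
There are $K<\infty$ and $\tau_0>0$, depending only on $d,\alpha,\beta,B$, such
that
\[
[m_{s,t}]_1\le K(t-s)^\theta\qquad\text{whenever }0\le t-s\le\tau_0 .
\]
\end{lemma}

\begin{proof}
By (\ref{flow}) and dominated convergence, $m_{s,t}$ is $C^1$ with
$I+\nabla m_{s,t}=E[\nabla\phi_{s,t}]$, and
\[
\ell(h):=\sup_{0\le t-s\le h}[m_{s,t}]_1<\infty .
\]
Apply Lemma \ref{AG} with $a=0$ and $Y_r=x+L_r-L_s$, and take expectations. Since
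$E[Y_t]=x$ and $\phi_{r,t}$ is independent of $Y_r$, we obtain
\[
m_{s,t}(x)=\int_s^tP_{r-s}\bigl(b_r+(\nabla m_{r,t})\,b_r\bigr)(x)\,dr .
\]
Let $t-s\le h\le1$. Then $[b_r]_\beta\le B$ and
$[(\nabla m_{r,t})b_r]_0\le2B\ell(h)$. Lemma \ref{Grad}, with $\gamma=\beta$ for
the first term and $\gamma=0$ for the second, yields
\[
\ell(h)\le cB\int_0^hu^{\theta-1}du+\ell(h)\cdot2cB\int_0^hu^{-1/\alpha}du .
\]
As $\alpha>1$, we can choose $\tau_0\le1$ such that
$2cB\int_0^{\tau_0}u^{-1/\alpha}du\le1/2$. Then $\ell(h)\le(2cB/\theta)h^\theta$
for $h\le\tau_0$.
\end{proof}

\section{Construction of Solutions via a Mean Square Estimate}

The next lemma is the central step. It passes from the mean of the flow to the
flow itself.

\begin{lemma}\label{Key}
There is $C=C(d,\alpha,\beta,B,T)$ with the following property. Let $\phi$ be the
flow of a smooth drift with $\|b\|_{C_b^\beta}\le B$, let $0\le s\le t\le T$, and
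let $\eta,v$ be $\F_s$-measurable random vectors with $v\in L^2(\Omega)$. Then
\begin{equation}
\|\phi_{s,t}(\eta+v)-\phi_{s,t}(\eta)\|_2\le C\|v\|_2 .\label{Lip}
\end{equation}
\end{lemma}

\begin{proof}
Since $\theta>1/2$, we can choose $\tau\in(0,\tau_0]$ with
$2K\tau^\theta\le2^\theta-\sqrt2$. It suffices to prove (\ref{Lip}) with constant
$2$ when $0<t-s\le\tau$. The flow property then gives the general case with
$C=2^{\lceil T/\tau\rceil}$.

Let $Z_r=\phi_{s,r}(\eta+v)-\phi_{s,r}(\eta)$. Then $Z_s=v$ and, as the noise
cancels, $|Z_r-Z_q|\le2B|r-q|$. Therefore
\[
S:=\sup_{s\le r\le t}\|Z_r\|_2\qquad\text{and}\qquad
H:=\sup_{s\le q<r\le t}\frac{\|Z_r-Z_q\|_2}{(r-q)^\theta}
\]
are finite.

Take any interval $[u-h,u+h]\subset[s,t]$ with $h>0$. By the flow property and
the independence of $\phi_{u,u+h}$ from $\F_u$,
\[
V:=E[Z_{u+h}-Z_u\mid\F_u]
=m_{u,u+h}(\phi_{s,u}(\eta+v))-m_{u,u+h}(\phi_{s,u}(\eta)).
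\]
So $\|V\|_2\le Kh^\theta S$ by Lemma \ref{Mean}. Now write
\[
Z_{u+h}-Z_{u-h}=(Z_u-Z_{u-h})+(Z_{u+h}-Z_u-V)+V .
\]
The first bracket is $\F_u$-measurable. The second is the projection of
$Z_{u+h}-Z_u$ onto the orthogonal complement of $L^2(\F_u)$. Hence the two
brackets are orthogonal, and each has norm at most $Hh^\theta$. By Pythagoras'
theorem,
\[
\|Z_{u+h}-Z_{u-h}\|_2\le\sqrt2\,Hh^\theta+KSh^\theta .
\]
Dividing by $h^\theta$ and taking the supremum over all such intervals, we get
\[
2^\theta H\le\sqrt2\,H+KS .
\]
By the choice of $\tau$, this gives $\tau^\theta H\le S/2$. Thus
$S\le\|v\|_2+\tau^\theta H\le\|v\|_2+S/2$, that is, $S\le2\|v\|_2$.
\end{proof}

\begin{corollary}[Dependence on the drift]\label{Stab}
Let $b$, $\phi$ and $C$ be as in Lemma \ref{Key}. If $Y$ is a solution of
(\ref{SDE}) with any drift $a$ in place of $b$, then
\[
\|\phi_{0,t}(x)-Y_t\|_2\le CT\|b-a\|_\infty,\qquad0\le t\le T .
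\]
\end{corollary}

\begin{proof}
Replace $v$ by $v/k$ in (\ref{Lip}), multiply by $k$ and let $k\to\infty$. Fatou's
lemma gives $\|\nabla\phi_{s,t}(\eta)v\|_2\le C\|v\|_2$. Taking $s=r$, $\eta=Y_r$
and $v=(b_r-a_r)(Y_r)$, we see that the integrand in Lemma \ref{AG} has
$L^2(\Omega)$ norm at most $C\|b-a\|_\infty$. Minkowski's inequality completes the
proof.
\end{proof}

\medskip

We can now prove the main result. Since $2-\alpha>1-\alpha/2$, it contains the
main theorem of \cite{HP}.

\begin{theorem}\label{Main}
Let $L$ be a truncated $\alpha$-stable process in $\R^d$, where $d\ge1$ and
$\alpha\in(1,2)$. Let $T>0$ and $\beta\in(1-\alpha/2,1)$, and let $b$ be a drift
with $B:=\|b\|_{C_b^\beta}<\infty$. Then for every $x\in\R^d$ the SDE (\ref{SDE})
has a strong solution $X$, and every solution is indistinguishable from $X$.
Moreover, for all $0\le t\le T$ we have $X_t\in\mathbb{D}^{1,2}$ and
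\[
\int_0^T\!\!\int\|D_{s,z}X_t\|_2^2\,\nu(dz)\,ds\le C^2t\int|z|^2\nu(dz),
\]
where $C$ is the constant of Lemma \ref{Key}.
\end{theorem}

\begin{proof}
Let $b^n_t$ be the convolution of $b_t$ with a $C^\infty$ probability density
supported in $\{|y|\le1/n\}$. Then $b^n$ is a smooth drift,
$\|b^n\|_{C_b^\beta}\le B$ and $\|b^n-b\|_\infty\le Bn^{-\beta}$. Let $\phi^n$ be its
flow and put $X^n_t=\phi^n_{0,t}(x)$.

\smallskip
\textbf{1.} \emph{Existence}: Let $\delta=\|b^n-b^k\|_\infty$. Corollary \ref{Stab}
gives $\|X^n_r-X^k_r\|_2\le CT\delta$ for all $r$. Subtracting the two equations and
using Jensen's inequality, we find
\[
E\Bigl[\sup_{t\le T}|X^n_t-X^k_t|\Bigr]
\le\int_0^T\bigl(\delta+B\,E[|X^n_r-X^k_r|^\beta]\bigr)dr
\le T\delta+TB(CT\delta)^\beta .
\]
The right side tends to $0$ as $n,k\to\infty$. So a subsequence of $(X^n)$
converges uniformly on $[0,T]$ almost surely. Its limit $X$ is c\`{a}dl\`{a}g and
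adapted to the completed filtration of $L$. Since $b^n\to b$ uniformly and each
$b_r$ is continuous, dominated convergence shows that $X$ satisfies (\ref{SDE}).

\smallskip
\textbf{2.} \emph{Uniqueness}: If $Y$ is any solution, Corollary \ref{Stab} gives
\begin{equation}
\|X^n_t-Y_t\|_2\le CT\|b^n-b\|_\infty\longrightarrow0 .\label{conv}
\end{equation}
This applies in particular to $X$. Hence $Y_t=X_t$ almost surely for each $t$, and
by right continuity the two processes are indistinguishable.

\smallskip
\textbf{3.} \emph{Malliavin differentiability}: By (\ref{LI}), $X^n_t$ is a
functional of $N$, and it is square integrable because $X^n_t-L_t$ is bounded.
Adding a point $(s,z)$ to $N$ replaces $L$ by $L+z\mathbf{1}_{[s,T]}$. The pathwise
solution with drift $b^n$ is then unchanged before time $s$, equals $X^n_s+z$ at
time $s$, and follows the same flow $\phi^n_{s,\cdot}$ afterwards. The difference
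in Theorem \ref{Diff} for $F=X^n_t$ is therefore
\[
\mathbf{1}_{\{s\le t\}}\bigl(\phi^n_{s,t}(X^n_s+z)-\phi^n_{s,t}(X^n_s)\bigr).
\]
By Lemma \ref{Key}, its $L^2(\Omega)$ norm is at most $C|z|$. Theorem \ref{Diff}
now gives
\[
\mathcal{E}(X^n_t)\le C^2t\int|z|^2\nu(dz)\qquad\text{for all }n.
\]
By (\ref{conv}) and (\ref{lsc}), the same bound holds for $\mathcal{E}(X_t)$.
\end{proof}

\begin{remark}
Each of the two conditions on the exponents has a single role. The condition
$\alpha>1$ makes $u^{-1/\alpha}$ integrable in Lemma \ref{Mean}, and the condition
$\beta>1-\alpha/2$ is the inequality $2^\theta>\sqrt2$ in Lemma \ref{Key}. The
cases of $\alpha\le1$ and of multiplicative noise, which are treated in
\cite{CZZ,Zh}, are not covered by this argument.
\end{remark}

\end{document}
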